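\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Stable singularities of equidistants]{Stable singularities of equidistants\\ of Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57R45, 58K40, 53D12, 58K25.}

\keywords{Affine equidistant, Wigner caustic, Lagrangian singularities}

\begin{abstract}
Domitrz and Rios proved that the caustic of each simple stable Lagrangian singularity occurs as an affine equidistant of a closed Lagrangian submanifold of $\R^{2m}$. Their proof runs through the A-D-E list. We replace it by one short argument of linear algebra, which uses no normal forms and applies to every stable Lagrangian singularity, simple or not. We also give a direct proof of their normal forms for stable singularities of the global centre symmetry set.
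\end{abstract}

\maketitle

\section{Introduction}

Take an oval in the plane and draw all chords whose endpoints have parallel tangents. For an ellipse these chords share their midpoint. For a generic oval the midpoints trace a curve with cusps, the {\it Wigner caustic}, which Berry \cite{Ber} met in semiclassical mechanics. The envelope of the same chords is the {\it centre symmetry set} of Janeczko \cite{Jan}. Dividing the chords in any fixed ratio gives the {\it affine equidistants}, through which Giblin and Zakalyukin \cite{GZ} studied that envelope.

Domitrz and Rios \cite{DR} developed this theory for a Lagrangian submanifold $L$ of $(\R^{2m},\omega)$. They showed that each equidistant $E_\lambda(L)$ is the caustic of a Lagrangian map. This map is very special: it is determined by two functions of $m$ variables, while a general Lagrangian map to $\R^{2m}$ depends on a function of $2m$ variables. Their realization theorem \cite[Theorem 4.1]{DR} says that all simple stable Lagrangian singularities occur nonetheless.

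The proof in \cite{DR} lists generating functions for the seven types $A_{2l}$, $A_{2l+1}$, $D_{2l}$, $D_{2l+1}$, $E_6$, $E_7$, $E_8$. Each type requires a versality calculation, which is omitted there. Craizer, Domitrz and Rios \cite[Theorem 5.2]{CDR} proved a Legendrian version, again with a list of functions, type by type. For equidistants without the Lagrangian condition, see \cite{DRR}.

Our purpose is to prove the realization theorem with no list and no such calculations. We describe both germs of $L$ as graphs over the same space. Versality then means that the $2m$ functions $t_i$, $\partial g/\partial t_i$ span a vector space of dimension at most $2m$, where the coordinates $t$ and the function $g$ are ours to choose. If they do not span, they satisfy a linear relation, and a small change of $t$ or $g$ turns this relation into a missing vector.

Section \ref{sec-def} recalls the definitions, and section \ref{sec-gen} gives the generating family. The realization theorem is proved in section \ref{sec-real}, for all stable singularities and with $L$ an embedded torus (Theorem \ref{main}). Section \ref{sec-gcs} is independent of the others. It treats the second general result of \cite{DR}, the normal forms for stable singularities of the global centre symmetry set.

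\section{Definition of the equidistants}\label{sec-def}

Let $x=(p,q)$ be coordinates on $\R^{2m}$, $m\ge1$, with $\omega=\sum dp_i\wedge dq_i$. Let $L$ be a smooth closed Lagrangian submanifold. Fix $\lambda\in\R\setminus\{0,1\}$ and put
$$\pi_\lambda(x^+,x^-)=\lambda x^++(1-\lambda)x^-.$$
The definitions in this section are those of \cite{DR}.

\begin{defn}
The {\bf affine $\lambda$-equidistant} $E_\lambda(L)$ consists of the points $\pi_\lambda(x^+,x^-)$, where $x^+\neq x^-$ are points of $L$ with $T_{x^+}L+T_{x^-}L\ne\R^{2m}$. For $\lambda=1/2$ it is the {\bf Wigner caustic}.
\end{defn}

These pairs are exactly the critical points of $\pi_\lambda|_{L\times L}$ off the diagonal. Give $T\R^{2m}$ the coordinates $(x,\dot x)$ and the symplectic form $\dot\omega=d(\dot p\cdot dq-\dot q\cdot dp)$. Then $pr(x,\dot x)=x$ is a Lagrangian fibration.

\begin{defn}
The {\bf $\lambda$-chord transformation} is the linear isomorphism $\Phi_\lambda:\R^{2m}\times\R^{2m}\to T\R^{2m}$ given by
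$$x=\lambda x^++(1-\lambda)x^-,\qquad \dot x=\lambda x^+-(1-\lambda)x^-.$$
\end{defn}

The submanifold $\mathcal L_\lambda=\Phi_\lambda(L\times L)$ is Lagrangian, because $\Phi_\lambda^*\dot\omega$ is the sum of $2\lambda^2\omega$ on the first factor and $-2(1-\lambda)^2\omega$ on the second. So $pr|_{\mathcal L_\lambda}$ is a Lagrangian map. Since $pr\circ\Phi_\lambda=\pi_\lambda$, its {\bf caustic} (set of critical values) is $E_\lambda(L)$, once the diagonal is left out. Singularities of $E_\lambda(L)$ are classified by Lagrangian equivalence of the germs of this map.

\section{A generating family}\label{sec-gen}

Let $\mathcal E_k$ be the ring of smooth function-germs at $0\in\R^k$, with maximal ideal $\m_k$. For $f\in\m_k^2$, let $J_f$ be the ideal generated by the partial derivatives of $f$. It does not depend on the coordinates.

An unfolding $F(p,q,t)$ of $f(t)$, with $\partial F/\partial t$ a submersion, is a {\bf generating family} of the Lagrangian germ
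$$\left\{(p,q,\dot p,\dot q):\ \exists t\quad \frac{\partial F}{\partial t}=0,\ \ \dot p=\frac{\partial F}{\partial q},\ \ \dot q=-\frac{\partial F}{\partial p}\right\}.$$
We use the following textbook facts, on which \cite{DR} also relies.

\begin{thm}[{\cite[\S\S 8, 19--21]{AGV}}]\label{standard}
\
\begin{itemize}
\item[(a)] Up to Lagrangian equivalence, every germ of a Lagrangian map has a generating family which unfolds a germ in $\m_k^3$, where $k\geq 0$ is the corank of the map.
\item[(b)] The Lagrangian germ generated by an unfolding $F$ of $f$ is stable iff $F$ is $\mathcal R^+$-versal, that is, iff $1$ and the germs $\partial F/\partial x_i|_{x=0}$ span $\mathcal E_k/J_f$ over $\R$.
\item[(c)] Two $\mathcal R^+$-versal unfoldings of right equivalent germs, with the same number of parameters, are $\mathcal R^+$-equivalent and generate Lagrangian equivalent germs.
\end{itemize}
\end{thm}

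Given $f,g\in\m_m^2$, define Lagrangian germs $L^+,L^-$ at $0\in\R^{2m}$ by their dilates:
\begin{equation}\label{germs}
\lambda L^+=\{p=\tfrac12\nabla g(q)\},\qquad (\lambda-1)L^-=\{p=\tfrac12\nabla(g-f)(q)\}.
\end{equation}

\begin{prop}\label{family}
The germ $\Phi_\lambda(L^+\times L^-)$ is generated by the unfolding
\begin{equation}\label{F}
F(p,q,t)=f(t)+g(t+q)-g(t)-p\cdot(2t+q)
\end{equation}
of $f$. This unfolding is $\mathcal R^+$-versal iff the $2m$ germs $t_i$, $\partial g/\partial t_i$ span $\m_m/J_f$.
\end{prop}

\begin{proof}
Parametrize $L^+\times L^-$ by $(t,q)$ as follows:
$$\lambda x^+=\left(\tfrac12\nabla g(t+q),\,t+q\right),\qquad (\lambda-1)x^-=\left(\tfrac12\nabla(g-f)(t),\,t\right).$$
The difference of these vectors is $x=(p,q)$, and the resulting formula for $p$ is the equation $\partial F/\partial t=0$. Their sum is $\dot x$, so
$$\dot p=\nabla g(t+q)-p=\frac{\partial F}{\partial q},\qquad \dot q=2t+q=-\frac{\partial F}{\partial p}.$$
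The map $\partial F/\partial t$ is a submersion because of its term $-2p$. At $x=0$ we have $\partial F/\partial p=-2t$ and $\partial F/\partial q=\nabla g(t)$, which gives the last claim.
\end{proof}

\begin{rem}
After the substitution $\beta=2t+q$, formula (\ref{F}) is the family of \cite[section 3]{DR} for a pair with equal tangent spaces. There the two generating functions are normalized to have zero Hessians, and other pairs need other families. Without that normalization, one formula serves for all coranks.
\end{rem}

\section{Realization of stable singularities by equidistants}\label{sec-real}

\begin{thm}\label{main}
Let $\lambda\ne0,1$, and let a stable germ of a Lagrangian map in $(T\R^{2m},\dot\omega)$ be given. There are an embedded Lagrangian torus $L\subset(\R^{2m},\omega)$ and distinct points $a^+,a^-\in L$ such that the germ of $pr|_{\mathcal L_\lambda}$ at $\Phi_\lambda(a^+,a^-)$ is Lagrangian equivalent to the given germ.
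\end{thm}

The realization theorem is the case of a simple germ.

\begin{cor}[{\cite[Theorem 4.1]{DR}}]
For all $m$ and all $\lambda\neq0,1$, the caustic of each stable singularity of type A, D or E in $(T\R^{2m},\dot\omega)$ occurs as a singularity of $E_\lambda(L)$, with $L\subset\R^{2m}$ smooth, closed and Lagrangian.
\end{cor}

The following lemma takes the place of the case analysis.

\begin{lem}\label{key}
Let $f\in\m_m^2$ satisfy $\dim\m_m/J_f\le2m$. Then there are local coordinates $t_1,\dots,t_m$ centred at $0$ and a germ $g\in\m_m^2$ such that the germs $t_i$, $\partial g/\partial t_i$ span $\m_m/J_f$.
\end{lem}

\begin{proof}
Choose $t$ and $g$ so that the span $V\subset\m_m/J_f$ of these $2m$ germs has the largest possible dimension. Suppose that the class of some $\varphi\in\m_m$ is not in $V$. Then $\dim V<2m$, so there is a relation
\begin{equation}\label{relation}
\sum_i b_it_i+\sum_i c_i\frac{\partial g}{\partial t_i}\in J_f,\qquad (b,c)\in\R^{2m}\setminus\{0\}.
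\end{equation}

If $c=0$, pick $j$ with $b_j\ne0$ and replace $t_j$ by $t_j+\varepsilon\varphi/b_j$. For small $\varepsilon$ this is again a coordinate system. If $c\ne0$, solve $\sum c_i\,\partial h/\partial t_i=\varphi$ by integration, with $h=0$ on the hyperplane $c\cdot t=0$. Then $h\in\m_m^2$, and we replace $g$ by $g+\varepsilon h$.

In both cases the sum in (\ref{relation}) changes by exactly $\varepsilon\varphi$. So for small $\varepsilon\ne0$ the new span contains the class of $\varphi$. The classes of the $2m$ germs depend continuously on $\varepsilon$, since $J_f$ contains a power of $\m_m$ by Nakayama's lemma. Select among them a basis of $V$ at $\varepsilon=0$. The selected classes and the class of $\varphi$ are linearly independent at $\varepsilon=0$, hence for small $\varepsilon$. Thus the new span has larger dimension than $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
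By Theorem \ref{standard}(a),(b), we may assume that the given germ is generated by an $\mathcal R^+$-versal unfolding $F_0$, with $2m$ parameters, of some $f_0\in\m_k^3$. Modulo $\m_k^3$, the ideal $J_{f_0}$ is spanned over $\R$ by the $k$ partial derivatives of $f_0$. Hence
$$2m\ \ge\ \dim\m_k/J_{f_0}\ \ge\ \dim\m_k/\m_k^3-k\ =\ \frac{k(k+1)}2\ \ge\ 2k-1,$$
and so $k\le m$. Add $t_{k+1}^2+\dots+t_m^2$ to $f_0$ and to $F_0$. The given germ is now generated by an $\mathcal R^+$-versal unfolding of a germ $f\in\m_m^2$, with $\dim\m_m/J_f\le2m$.

Write $f$ in the coordinates of Lemma \ref{key}, take $g$ from that lemma, and define $L^\pm$ by (\ref{germs}). By Proposition \ref{family} and Theorem \ref{standard}(c), the projection of $\Phi_\lambda(L^+\times L^-)$ is Lagrangian equivalent to the given germ. Translating $L^+$ and $L^-$ separately only translates $\Phi_\lambda(L^+\times L^-)$, and this is a Lagrangian equivalence. So it remains to find a torus containing translates of $L^+$ and $L^-$.

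Write $L^\pm=\{p=\nabla S^\pm(q)\}$ with $S^\pm\in\m_m^2$. Let $e=(1,\dots,1)$ and $a^\pm=(\pm e,0)$. In the open set $W^\pm=\{|q|<1/2,\ \pm p_i>0\text{ for all }i\}$, the Lagrangian torus $\{p_i^2+q_i^2=1\text{ for all }i\}$ is a graph $p=\pm e+\nabla\sigma^\pm(q)$, where $\sigma^\pm$ and $\nabla\sigma^\pm$ vanish at $0$. Take a smooth function $\chi$, supported in the unit ball and equal to $1$ near $0$, and replace $\sigma^\pm$ by
$$\sigma^\pm+\chi(q/\varepsilon)\,(S^\pm-\sigma^\pm).$$
The gradient changes by $O(\varepsilon)$, and only where $|q|\le\varepsilon$. For small $\varepsilon$ the new graphs therefore stay in the disjoint sets $W^\pm$. We obtain an embedded Lagrangian torus $L$ whose germ at $a^\pm$ is $a^\pm+L^\pm$.
\end{proof}

\begin{rem}
The freedom in the coordinates is needed. For $A_5$ and $m=2$, no $g$ works with the normal form $f=t_1^6+t_2^2$, because $t_2\in J_f$. With $f=t_1^6+(t_2-t_1^2)^2$ and $g=t_1^4+t_2^3$, the four germs reduce to the basis $t_1,\ t_1^2,\ 4t_1^3,\ 3t_1^4$.
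\end{rem}

\subsection{The other branches of the equidistant}

Theorem \ref{main} gives realization in the sense of \cite{DR}, by one pair of points of $L$. Distant pairs might contribute further branches of $E_\lambda(L)$ through the point $a=\pi_\lambda(a^+,a^-)$. This question is not considered in \cite{DR}, and general position settles it.

\begin{prop}\label{branches}
In Theorem \ref{main}, $L$ can be chosen so that the germ at $a$ of the whole set $E_\lambda(L)$ is the caustic of the germ of $pr|_{\mathcal L_\lambda}$ at $\Phi_\lambda(a^+,a^-)$.
\end{prop}

\begin{proof}
Start with the torus $L$ built above. It does not contain $a=((2\lambda-1)e,0)$, so $Z=(L\times L)\cap\pi_\lambda^{-1}(a)$ misses the diagonal. Let $Z_0$ consist of $(a^+,a^-)$, together with $(a^-,a^+)$ if $\lambda=1/2$. The points of $Z_0$ are isolated in $Z$, because $0$ is an isolated critical point of $f$. Hence $Z\cap(D\times D)=Z_0$, where $D$ is the union of two small closed balls centred at $a^+$ and $a^-$.

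Take a smooth compactly supported function $\rho$ on $\R^{2m}$, zero on $D$ and positive on $L\setminus D$. For a polynomial $P$ of degree at most $3$, let $\psi_P$ be the time-one map of the Hamiltonian field $X_{\rho P}$. It fixes $D$ pointwise. Put
$$\Psi(x^+,x^-,P)=\pi_\lambda(\psi_P(x^+),\psi_P(x^-)).$$
At $P=0$, the derivative of $\Psi$ in $P$ is the map
$$P\mapsto\lambda X_{\rho P}(x^+)+(1-\lambda)X_{\rho P}(x^-).$$
It is onto for $(x^+,x^-)\in Z\setminus Z_0$. Indeed, $\rho\ne0$ at one of the two points, and the $1$-jets of $P$ at two distinct points can be prescribed freely.

The closure of $\Omega=(L\times L)\setminus(D\times D)$ is compact and misses $Z_0$. So $a$ is a regular value of $\Psi$ on $\Omega\times B$, for a small open ball $B$ about $P=0$. By the parametric form of Sard's theorem, $a$ is a regular value of $\Psi(\cdot,\cdot,P)|_\Omega$ for some $P\in B$.

Replace $L$ by $\psi_P(L)$. Now all critical points of $\pi_\lambda|_{L\times L}$ over $a$ lie in $Z_0$. By compactness, the critical points over points near $a$ lie near $Z_0$. For $\lambda=1/2$ the two points of $Z_0$ give the same caustic, since $\pi_{1/2}$ is symmetric.
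\end{proof}

\section{Stable singularities of the global centre symmetry set}\label{sec-gcs}

The global centre symmetry set of $L$ is the bifurcation set of the family of all $E_\lambda(L)$. In \cite[section 6]{DR} its singularities are classified through generating families $F(\lambda,x,\kappa)$, with $x\in\R^{2m}$ and $\kappa\in\R^s$, in which $\lambda$ is now a variable.

\begin{defn}
Germs $F$ and $\widetilde F$ are {\bf $(1,2m)$-$\mathcal R^+$-equivalent} if
$$\widetilde F=F(\Lambda(\lambda,x),X(x),K(\lambda,x,\kappa))+h(\lambda,x)$$
for a diffeomorphism-germ $(\Lambda,X,K)$ and a smooth germ $h$. They are {\bf stably} equivalent if this holds after adding nondegenerate quadratic forms in new variables. The germ $F$ is {\bf $(1,2m)$-$\mathcal R^+$-stable} if, for each representative on an open set $U$, every function close enough to it in the weak $C^\infty$ topology has a germ equivalent to $F$ at some point of $U$. When $F$ is based at $\lambda=1/2$, all these equivalences must preserve the hyperplane $\lambda=1/2$.
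\end{defn}

\begin{thm}[{\cite[Theorems 6.12 and 6.14]{DR}}]\label{gcs}
Let $F$ be a $(1,2m)$-$\mathcal R^+$-stable unfolding of $f\in\m_s^2$, based at $\lambda=\lambda_0$, and put $\tau=\lambda-\lambda_0$. Then $F$ is stably equivalent to the trivial unfolding of a nondegenerate quadratic form, or to
\begin{align*}
&t^3+t\Big(\sum_{i=1}^kx_i\tau^{i-1}\pm\tau^{k+1}\Big),&&0\le k\le2m,&&\text{if }\lambda_0\ne1/2,\\
&t^3+t\Big(\sum_{i=1}^kx_i\tau^{i-1}\pm\tau^{k}\Big),&&1\le k\le2m,&&\text{if }\lambda_0=1/2.
\end{align*}
\end{thm}

In \cite{DR}, the type $A_3$ is excluded by a dimension count in the manner of Wassermann \cite{Was}, starting from infinitesimal stability. We make such a count for all $f$ at once, starting from the definition of stability and using the classical Thom--Mather bound on the codimension of an orbit of jets. Place the base point at the origin of the coordinates $(\tau,x,\kappa)$.

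\begin{lem}\label{mu}
Under the hypotheses of Theorem \ref{gcs}, the Milnor number $\mu=\dim\mathcal E_s/J_f$ is at most $2$.
\end{lem}

\begin{proof}
Let $R=\R[[\tau,\kappa]]$, with maximal ideal $\mathfrak n$. Let $F_0\in R$ be the Taylor series of $F|_{x=0}$, and put $A=R/(\partial_{\kappa_1}F_0,\dots,\partial_{\kappa_s}F_0)$. For $r\geq 2$, let $O\subset R/\mathfrak n^r$ be the set of jets of the series $F_0(\Lambda(\tau),K(\tau,\kappa))+h(\tau)$, where $(\Lambda,K)$ is invertible and fixes $0$. It is an orbit of a Lie group, hence an immersed submanifold.

Fix a representative of $F$ on $U$, and let $P(\tau,\kappa)$ be a small polynomial of degree less than $r$. By stability, there is $(\tau',x',\kappa')\in U$ such that the jet at $0$ of $(F+P)(\tau'+\tau,x',\kappa'+\kappa)$ lies in $O$. This point and this jet determine $P$ smoothly. So the image of a smooth map $U\times O\to R/\mathfrak n^r$ has interior points. Sard's theorem gives $\operatorname{codim}O\le d$, where $d=\dim U$.

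The tangent vectors to $O$ at $F_0$ have the form
$$\sum_i v_i(\tau,\kappa)\,\partial_{\kappa_i}F_0+u(\tau)\,\partial_\tau F_0+h(\tau).$$
Their images in $A/(\tau^NA+\mathfrak n^rA)$ span a space of dimension at most $2N$. So this quotient has dimension at most $2N+d$, for every $r$. By Nakayama's lemma,
$$\dim A/\tau^NA\le2N+d\qquad\text{for all }N\ge1.$$
In particular $\mu=\dim A/\tau A$ is finite. Thus $\partial_{\kappa_1}F_0,\dots,\partial_{\kappa_s}F_0,\tau$ is a system of parameters of $R$. In a regular local ring every system of parameters is a regular sequence \cite[\S17]{Mat}. So multiplication by $\tau$ is injective on $A$, and $\dim A/\tau^NA=N\mu$. Letting $N\to\infty$ gives $\mu\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcs}]
If $\mu=1$, apply the Morse lemma with parameters. If $\mu=2$, then $f$ has type $A_2$. By the splitting lemma and the versality of $t^3+ut$, there are fibre coordinates $(t,\xi)$ in which
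$$F=t^3+t\,g(\tau,x)+\sum\pm\xi_i^2+h(\tau,x).$$
Let $\tilde g=g+P(\tau)$, where $P$ is a polynomial of degree at most $2m+1$, and put $G_j=(\tilde g,\partial_\tau\tilde g,\dots,\partial_\tau^{j-1}\tilde g)$ for $j\le2m+2$. Each $G_j$ is a submersion in the coefficients of $P$. So for almost all $P$, zero is a regular value of every $G_j$ and of its restriction to $\tau=0$.

For a small such $P$, stability makes $F$ equivalent to the germ of $F+tP$ at some point. That point is critical and degenerate in $(t,\xi)$, so $t$, $\xi$ and $\tilde g$ vanish there. If $\lambda_0=1/2$, so does $\tau$. Move the point to the origin. For dimension reasons $G_{2m+2}$ has no zeros, so $\tilde g(\tau,0)$ has a zero of order $j$, with $1\le j\le2m+1$.

If $\lambda_0\ne1/2$, put $k=j-1$. Then $G_k$ and $\partial_\tau G_k$ vanish at the origin. If $\lambda_0=1/2$, put $k=j$ and consider $G_k|_{\tau=0}$. In both cases regularity says that $\partial G_k/\partial x$ has rank $k$ at the origin. Hence $k\le2m$, and the germs $\partial\tilde g/\partial x_i|_{x=0}$ span $\mathcal E_1/(\tau^k)$.

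This is the criterion for $\tilde g$ to be an $\mathcal R$-versal unfolding of a germ of type $\pm\tau^{k+1}$ in the first case, and a versal unfolding of the boundary singularity $\pm\tau^k$ in the second. Versal unfoldings with the same number of parameters are equivalent \cite[\S8]{AGV}, \cite{Arn}. So a change $(\Lambda(\tau,x),X(x))$, preserving $\tau=0$ in the second case, takes $\tilde g$ to the stated polynomial.
\end{proof}

\end{document}
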